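# The structure of $RO(C_p)$-graded Bredon cohomology with integer coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$, we show that the integral $RO(C_p)$-graded cohomology of any finite $C_p$-complex is a direct sum of modules from an explicit list. To do so we classify the compact $H\underline{\mathbb Z}$-modules and determine which of them come from spectra. Reduction mod $p$ gives a structure theorem with $\underline{\mathbb F}_p$-coefficients at odd primes, a question left open by Grevstad and May. We also answer Hazel's question about the top class of a nonorientable $C_2$-manifold in all dimensions.

## 1. Introduction

Hazel [Haz] computed the $RO(C_2)$-graded integral cohomology of every closed surface with an involution. Her answers are assembled from a few modules over the cohomology of a point. The underlying question is which modules can occur for an arbitrary finite complex. The best previous results are as follows.

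* For $C_2$ and $\underline{\mathbb F}_2$-coefficients, C. May [May] proved that the cohomology is a sum of shifted cohomologies of points and antipodal spheres. Dugger, Hazel and May [DHM] then classified all compact $H\underline{\mathbb F}_2$-modules.
* For $C_p$ with $p$ odd, Grevstad and May [GM] proved that classifying compact $H\underline{\mathbb F}_p$-modules is a wild problem. They write that "the question of whether a meaningful structure theorem for $RO(G)$-graded cohomology exists at odd primes remains open."
* With $\underline{\mathbb Z}$-coefficients, I know only of computations for particular families of spaces, even for $C_2$.

We prove a general integral structure theorem for all primes.

### 1.1 The cohomology modules

Let $G=\langle t\rangle$ have order $p$, and let $\lambda$ be the plane on which $t$ rotates by $2\pi/p$. The bidegree $(m,q)$ means $m-q+\frac q2\lambda$.

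For $p=2$, put $e=1$; here $\lambda/2$ is the sign representation and the weight $q$ is any integer. For odd $p$, put $e=2$ and take $q$ even. This loses nothing, because all nontrivial irreducible representations give equivalent suspensions of $H\underline{\mathbb Z}$.

The ring $\mathbb M=H^{*,*}(pt;\underline{\mathbb Z})$ is known [Haz, Ze]. It contains the following elements.

* The orientation class $x\in\mathbb M^{0,2}$ and the Euler class $\rho\in\mathbb M^{e,e}$. We have $x^{-1}\mathbb M=\mathbb Z[x^{\pm1},\rho]/(p\rho)$.
* Transfers $\theta_k\in\mathbb M^{0,2k}$ for $k\in\mathbb Z$, with $\theta_0=p$ and $x\theta_k=\theta_{k+1}$.
* Generators $\mu_k$ of $\mathbb M^{1-e,\,2k-e}$, with $x\mu_k=\mu_{k+1}$ and $\rho\mu_k=0$. This group is $\mathbb Z/p$ for $k<0$ and is zero otherwise.

Put $\mathbb L=x^{-1}\mathbb M/(\rho)=\mathbb Z[x^{\pm1}]$ and $\mathbb E=\mathbb M/(\theta_k: k\in\mathbb Z)$.

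Let $a_1,\dots,a_r$ be positive integers, where we allow $a_1=\infty$ and set $p^\infty=0$. The **chain** with these exponents is the $x^{-1}\mathbb M$-module
$$\mathbb N(a_1,\dots,a_r)=\bigoplus_{i=1}^r(\mathbb Z/p^{a_i})[x^{\pm1}]\,g_i,\qquad \rho g_i=p^{a_{i+1}-1}g_{i+1},\quad \rho g_r=0 .$$

A chain may be capped at either end, or at both. In the following definitions $j,j'$ are fixed integers, the relations hold for all $k\in\mathbb Z$, and degrees are forced by homogeneity.

* **Right cap** (when $a_r<\infty$). Adjoin an $\mathbb M$-module generator $\beta$ with $\theta_k\beta=x^{k+j}g_r$.
* **Left cap** (when $a_1<\infty$). Start from $\mathbb N(\infty,a_2,\dots,a_r)$ and adjoin a generator $\gamma$ with $\theta_k\gamma=0$ and $\mu_k\gamma=p^{a_1}x^{k+j'}g_1$.

Finally, let $\mathbb B_j$ be generated by $\beta,\gamma$, subject to
$$\mu_k\gamma=\theta_{k+j}\beta,\qquad \theta_k\gamma=\begin{cases}\mu_{k+j+1}\beta&p=2,\\0&p\text{ odd.}\end{cases}$$

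**Theorem 1.** *Let $X$ be a finite pointed $G$-CW complex. Then $\tilde H^{*,*}(X;\underline{\mathbb Z})$ is a finite direct sum of shifts of the following $\mathbb M$-modules:*

1. *$\mathbb M$, and also $\mathbb E$ if $p$ is odd;*
2. *$\mathbb L/\ell^a$ for primes $\ell\ne p$;*
3. *chains with zero, one or two caps;*
4. *the modules $\mathbb B_j$.*

*Up to a shift, each module in this list is a summand for some $X$.*

For $p=2$ and up to shifts, Hazel's $F_n$ is $\mathbb N(\infty,1,\dots,1)$, her $\mathbb D_4$ is $\mathbb N(\infty,1)$ with a right cap, and her $\mathbb M_2$ is $\mathbb B_0$.

### 1.2 Compact $H\underline{\mathbb Z}$-modules

Let $\mathbf 1=\mathbb Z$ and $F=\mathbb ZG$. Put $N=\sum t^i$, $y=1-t$ and $\mathcal O=F/N=\mathbb Z[\zeta_p]$. Let $\varepsilon:F\to\mathbf 1$ be the augmentation, and let $\nu:\mathbf 1\to F$ send $1$ to $N$.

Let $\mathcal P$ be the category of summands of finitely generated permutation modules. The bounded homotopy category $\mathcal K=K^b(\mathcal P)$ is equivalent to the homotopy category of compact $H\underline{\mathbb Z}$-modules [SS, Ze, Fu]. Under this equivalence, $H\underline{\mathbb Z}\wedge X$ is the reduced cellular chain complex of $X$. The same holds over $\mathbb F_p$ and $\mathbb Z_p$.

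A **diagram** is a finite connected directed graph with the following data.

* Each vertex has an integer degree and is either *free* or *fixed*.
* Each edge lowers degree by one, and has a sign $\pm$ and an exponent $a\ge1$.
* Each vertex meets at most one edge of each sign, and a fixed vertex meets no $-$ edge.

Thus a diagram is a path or a cycle, and fixed vertices occur only at the ends of a path. A vertex is **$s$-open** if it meets no edge of sign $s$. A **source** is a vertex with no incoming edge.

Put $F$ at each free vertex and $\mathbf 1$ at each fixed vertex. To an edge of exponent $a$ assign the following map.

| sign | $F\to F$ | $F\to\mathbf 1$ | $\mathbf 1\to F$ | $\mathbf 1\to\mathbf 1$ |
|---|---|---|---|---|
| $+$ | $p^{a-1}N$ | $p^{a-1}\varepsilon$ | $p^{a-1}\nu$ | $p^a$ |
| $-$ | $y^a$ | | | |

Maps of opposite signs compose to zero, so this defines a complex. The complex of a path is a **string**.

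For each cycle with no nontrivial automorphism, choose once and for all a $-$ edge starting at a source. Let $\chi\in\mathbb F_p[T]$ be a power of a monic irreducible polynomial other than $T$, of degree $m\geq 1$. Lift its companion matrix to $\Theta\in GL_m(\mathcal O)$. This is possible because cyclotomic units surject onto $\mathbb F_p^\times$. The associated **band** has $F^m$ at each vertex, with the map on the chosen edge multiplied by $\Theta$.

A **twisted string** is obtained from a string by two operations.

* Multiply $-$ edges by units of $\mathcal O$.
* At a $-$-open free vertex, replace $F$ by the preimage $P_I\subseteq F$ of an ideal $I\subseteq\mathcal O$ prime to $y$. The module $P_I$ is projective and contains $N$, so the edge maps still make sense.

A **Moore complex** is a shifted two-term projective resolution of a finite $\mathbb ZG$-module of order prime to $p$.

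**Theorem 2.** *Every $C\in\mathcal K$ is a finite direct sum of twisted strings, bands and Moore complexes. The following are invariants of $C$, and they can be prescribed arbitrarily:*

1. *the multiset $\mathcal S$ of underlying strings and bands;*
2. *the prime-to-$p$ torsion submodule of each $H_n(C)$;*
3. *for each degree containing a $-$-open free vertex, the product of the ideal classes $[I]$ in that degree.*

*The isomorphism classes with given invariants are in bijection with $\Lambda\otimes(\mathbb F_p^\times/\pm1)$. Here $\Lambda$ has a generator $[n]$ for each degree containing a $+$-open vertex. Each string in $\mathcal S$ gives the relation $\sum_v[\deg v]=0$, summed over its $+$-open vertices.*

*For $p=2,3$ no twisting is needed, and the decomposition into indecomposables is unique.*

Let $U_k$ be the cofiber of $x^k$, for $k\ge 1$. It is the string
$$\mathbf 1\xrightarrow{\nu}F\xrightarrow{y}F\xrightarrow{N}\cdots\xrightarrow{y}F\xrightarrow{\varepsilon}\mathbf 1$$
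with $2k$ free vertices.

**Theorem 3.** *An object $C\in\mathcal K$ has the form $H\underline{\mathbb Z}\wedge X$ for a compact $G$-spectrum $X$ if and only if $\mathcal S$ contains no shift of any $U_k$. In that case $X$ can be chosen finite if $C$ is a sum of untwisted strings and bands, or if $\mathcal O$ has class number one.*

A finite $G$-spectrum is a desuspension of a finite $G$-CW complex by a representation. So every string or band other than a shifted $U_k$ comes from a space after suspension.

Call a diagram **short** if each $+$ edge has exponent $1$ and at least one free end, and each $-$ edge has exponent less than $p$.

**Theorem 4.** *The modules $H\underline{\mathbb F}_p\wedge X$, for $X$ a finite $G$-spectrum, are exactly the finite sums of mod $p$ reductions of short strings and bands other than shifts of the $U_k$. Hence the $RO(G)$-graded $\underline{\mathbb F}_p$-cohomology of a finite $G$-complex is a direct sum of the cohomologies of these pieces, as a module over the cohomology of a point.*

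This answers the question of Grevstad and May for $C_p$. In Theorems 1 and 4, I do not claim that the pieces are indecomposable or uniquely determined. The uniqueness statement is Theorem 2.

### 1.3 Manifolds and larger groups

Let $M$ be a closed connected nonorientable $n$-manifold with a locally linear involution that has fixed points. Let $k$ be the least codimension of a fixed component. A fixed point $z$ in a component of codimension $j$ gives a class $[z]\in H^{n,j}(M;\underline{\mathbb Z})$, by collapsing onto $S^{n,j}$.

Hazel showed that $[z]$ has order $2$ or $4$ when $j=k$. She decided which for surfaces and left higher dimensions open.

**Theorem 5.** *For $z$ in a component of codimension $k$, the class $[z]$ has order $4$ if and only if no fixed component has codimension $k+1$ and $w_1(M)$ restricts to zero on every fixed component of codimension $k$.*

For surfaces, order $4$ occurs exactly when the fixed set has constant dimension and orientable normal bundle. Both implications fail in general. The order is $2$ for $\mathbb{RP}^2\times S^{1,1}$. It is $4$ for $\mathbb{CP}^2$ with a nontrivial linear involution, after connected sum with two conjugate copies of $\mathbb{RP}^4$.

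The last result marks the limit of classifications like Theorem 2. Let $K$ be a finite group. Consider complexes of summands of permutation $\mathbb Z_pK$-modules in degrees $0,\dots,n$, of total rank at most $n$, whose homology has torsion killed by $p^n$. Let $c(n)$ be the number of their homotopy types.

**Theorem 6.** *If $p^2\nmid|K|$, then $\log c(n)=O(n\log n)$. If $p^2\mid|K|$, then $\log c(n)\ge\epsilon n^2$ for some $\epsilon>0$ and all large $n$. If $K$ is a $p$-group of order at least $p^2$, classifying these complexes includes classifying pairs of matrices over $\mathbb F_p$ up to simultaneous similarity.*

### 1.4 Sources of the method

Patching complexes over a hereditary overorder is the method of Burban and Drozd [BD]. For $\mathbb ZC_p$-modules, the approach goes back to Nazarova–Roiter and Levy [Le]. After $p$-completion, $\operatorname{End}(\mathbf 1\oplus F)$ is a complete gentle algebra, so the $p$-complete form of Theorem 2 can also be deduced from Bennett-Tennenhaus [BT].

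The use of isotropy separation in Lemma 3.1 follows a remark of D. Wilson recorded in [DHM]. For free complexes, Theorem 3 may overlap with the literature on Steenrod's realization problem [Sw, Han]. The modules used in Section 6 are standard examples of wildness.

## 2. Proof of Theorem 2

### 2.1 Patching

Let $\mathcal P_+$ be the category of pairs $(Y'\subseteq Y)$ of finitely generated free abelian groups with $pY\subseteq Y'$. Let $\mathcal P_-$ be the category of finitely generated projective $\mathcal O$-modules. Each has a *reduction* functor to $\mathbb F_p$-vector spaces:
$$\overline{(Y'\subseteq Y)}=Y'/pY,\qquad \bar P=P/yP.$$

For $L\in\mathcal P$, put $L_+=(NL\subseteq L^G)$ and $L_-=L/L^G$. Multiplication by $N$ induces a natural isomorphism $\bar L_-\cong\bar L_+$. This space is $\mathbb F_p$ for $L=F$ and zero for $L=\mathbf 1$. The functor $L\mapsto L_s$ kills edges of sign $-s$.

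By Smith normal form, every object of $\mathcal P_+$ is a sum of copies of $\mathbf 1_+$ and $F_+$. So $\mathcal P_+$ is the category of finitely generated projectives over the hereditary order
$$\Gamma=\operatorname{End}(\mathbf 1_+\oplus F_+)=\begin{pmatrix}\mathbb Z&p\mathbb Z\\ \mathbb Z&\mathbb Z\end{pmatrix}.$$
Since $\mathbb ZG=\mathbb Z\times_{\mathbb F_p}\mathcal O$, we have $\operatorname{End}(\mathbf 1\oplus F)=\Gamma\times_{\mathbb F_p}\mathcal O$. Milnor patching [Mi, §2] therefore identifies $\mathcal P$ with the category of triples $(L_+,L_-,\bar L_-\cong\bar L_+)$.

Let $\mathcal T$ be the category of triples $(C_+,C_-,\phi)$, where $C_\pm\in K^b(\mathcal P_\pm)$ and $\phi:H_*\bar C_-\to H_*\bar C_+$ is an isomorphism.

**Lemma 2.1.** *The additive functor $\mathcal K\to\mathcal T$ is bijective on isomorphism classes.*

*Proof.* It is essentially surjective. Given a triple, add contractible complexes $F_+\xrightarrow{1}F_+$ to $C_+$ and $\mathcal O\xrightarrow{1}\mathcal O$ to $C_-$ until $\phi$ lifts to an isomorphism of complexes. Then patch.

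It is full. Suppose $f_\pm:C_\pm\to D_\pm$ agree on the homology of the reductions. Over a field this gives $\bar f_+-\bar f_-=dh+hd$. Lift $h$ to $\tilde h:C_-\to D_-$. Then $f_+$ patches with $f_-+d\tilde h+\tilde hd$.

It reflects isomorphisms. If a cone $Q$ has $Q_\pm$ contractible, then $Q^G$ and $Q/Q^G$ are acyclic. Hence $\operatorname{Hom}(\mathbf 1\oplus F,Q)$ is a bounded acyclic complex of projectives, and $Q$ is contractible. ∎

### 2.2 One sign at a time

Over the hereditary rings $\Gamma$ and $\mathcal O$, a bounded complex is the sum of its shifted homology modules. Each finitely generated module is the sum of a projective module and a finite one. Since $\Gamma/p^a$ and $\mathcal O/p^a$ are serial rings, finite $p$-primary modules are sums of uniserial ones.

Consequently each $C_s\in K^b(\mathcal P_s)$ is a sum of shifts of **elementary complexes** of three kinds:

* a single term $\mathbf 1_+$, $F_+$, or an ideal $I$ prime to $y$;
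* the two-term complex given by one edge of sign $s$;
* a resolution of a finite module of order prime to $p$.

The last kind has acyclic reduction. So $V=H_*\bar C_s$ has as a basis the free vertices of the first two kinds.

Every nonzero map among $\mathbf 1_+$ and $F_+$ is an integer prime to $p$ times an alternating composite of $\ell$ maps $\varepsilon,\nu$. Call $\ell$ its **length**. A $+$ edge of exponent $a$ has length $2a-1$ if exactly one end is fixed, and length $2a$ otherwise. For maps between ideals prime to $y$, length means $y$-adic valuation. Length is additive under composition. A map between free vertices has nonzero reduction exactly when it has length zero.

Give a free vertex the type $\mathrm{in}_\ell$ if an edge of length $\ell$ ends there, $\mathrm{out}_\ell$ if one starts there, and $\mathrm{open}$ otherwise. Order the types by
$$\mathrm{in}_1<\mathrm{in}_2<\cdots<\mathrm{open}<\cdots<\mathrm{out}_2<\mathrm{out}_1 .$$
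This gives an increasing filtration on each $V_n$. Edges with two free ends give isomorphisms
$$\operatorname{gr}_{\mathrm{out}_\ell}V_n\cong\operatorname{gr}_{\mathrm{in}_\ell}V_{n-1},$$
for all $\ell$ when $s=-$, and for even $\ell$ when $s=+$. Call such a system of filtrations and isomorphisms an **$s$-structure**.

**Lemma 2.2.**

*(a) Chain maps induce maps of $s$-structures. In particular, the structure depends only on $C_s$.*

*(b) Every automorphism of the $-$-structure comes from a self-equivalence of $C_-$. An automorphism of the $+$-structure comes from a self-equivalence of $C_+$ if and only if it has determinant $\pm1$ on $\operatorname{gr}_{\mathrm{open}}V_n$ whenever $\Sigma^n\mathbf 1_+$ is not a summand of $C_+$.*

*Proof.* (a) Let $f$ be a map of elementary complexes whose reduction has a nonzero entry from $v$ to $v'$. Compare lengths in $fd=df$.

If $v$ has type $\mathrm{in}_\ell$, then $v'$ has type $\mathrm{in}_{\ell'}$ with $\ell'\le\ell$. If $v'$ has type $\mathrm{out}_{\ell'}$, then $v$ has type $\mathrm{out}_\ell$ with $\ell\le\ell'$. Thus $\operatorname{type}(v')\le\operatorname{type}(v)$ in all cases. If the types are equal and not open, the two complexes coincide and both components of $f$ are the same scalar. So the isomorphisms are respected.

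(b) Suppose $v,v'$ have the same degree and $\operatorname{type}(v')<\operatorname{type}(v)$. There is a chain map between their summands whose reduction has the single nonzero entry $v\mapsto v'$. Indeed, if both types are "in" or both are "out", take the other component to have length $|\ell-\ell'|>0$. Otherwise take it to be zero. Adding multiples of these maps to the identity lifts generators for the group of automorphisms that act trivially on the associated graded.

It remains to lift block diagonal automorphisms. Transvections within a block lift in the same way. A scalar $c\in\mathbb F_p^\times$ lifts as follows.

* On a two-term summand, use an integer congruent to $c$. This is an equivalence because the homology is a finite $p$-group.
* On an ideal, use a cyclotomic unit.
* On $F_+$ in the presence of $\mathbf 1_+$, use a matrix in $\Gamma$ of determinant $1$ whose lower right entry is congruent to $c$.

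If $\Sigma^n\mathbf 1_+$ is absent, then $H_n(C_+)/\text{torsion}=F_+^m$. Its automorphism group is $GL_m(\mathbb Z)$, whose image in $GL_m(\mathbb F_p)$ consists of the matrices of determinant $\pm1$. ∎

### 2.3 Both signs

For $C\in\mathcal K$, the graded vector space $V(C)=H_*\bar C_-\cong H_*\bar C_+$ carries both structures.

**Lemma 2.3.** *The indecomposable finite-dimensional graded vector spaces with both structures are, without repetition, the $V(S)$ for $S$ a band or a string with at least one free vertex.*

*Proof.* We use the theorem of Butler and Ringel [BR, §3]. Consider a finite-dimensional algebra over any field $k$, given by a quiver with zero relations. Suppose that at most two arrows enter and at most two leave each vertex, and that each arrow has at most one nonzero continuation on each side. Then its indecomposable finite-dimensional modules are, without repetition:

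* the string modules, indexed by reduced walks avoiding the relations, up to reversal;
* the band modules, indexed by primitive cyclic such walks, up to rotation and reversal, together with an indecomposable finite-dimensional $k[T^{\pm1}]$-module.

Restrict to finitely many degrees and types. Form a quiver with a vertex for each $V_n$, each filtration step, and each graded piece. Two pieces identified by a structure isomorphism share one vertex. The arrows are the inclusions of consecutive steps, the maps from the top steps to $V_n$, and the projections to graded pieces. The relations say that an inclusion followed by a projection is zero. The hypotheses above hold.

Our objects are the representations in which the inclusions and projections form short exact sequences and the top maps are bijective. These conditions pass to direct summands.

In a string or band module satisfying them, the walk runs from each basis vector of $V_n$ down both filtrations. In each filtration it turns into exactly one graded piece. If that piece is shared, the walk continues to a basis vector of $V_{n\pm1}$; this is an edge between free vertices. Otherwise the walk stops; this is an open end or an edge joining a fixed vertex. So these walks correspond bijectively to our diagrams. For a band, the monodromy is the reduction of $\Theta$. ∎

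### 2.4 Conclusion of the proof

Twisting a string does not change $V$ up to isomorphism, since we can rescale along the path. Thus $V(C)$ determines the members of $\mathcal S$ that have a free vertex. The strings $\mathbf 1$ and $\mathbf 1\to\mathbf 1$ are determined by $C_+$. Twisted strings and bands have no prime-to-$p$ torsion in their homology. Invariant (3) is the Steinitz class of $H_n(C_-)/\text{torsion}$. So (1)–(3) are invariants.

Given $C$, use Lemma 2.3 to choose a sum $S$ of strings and bands with $V(S)\cong V(C)$. Add strings without free vertices, and Moore complexes, to account for the summands of $C_\pm$ with acyclic reduction. Use one $P_I$ in each relevant degree to match the Steinitz classes. The multiplicities of the remaining elementary summands are the dimensions of the graded pieces of $V$. Hence $C_\pm\cong S_\pm$.

Put $V=V(S)$, and let $A_\pm$ be the automorphism groups of its two structures. The objects with the same invariants as $S$ are the triples $(S_+,S_-,\phi)$ with $\phi\in A_+A_-$.

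Let $J$ be the set of degrees that contain a $+$-open free vertex but no isolated fixed vertex. The determinants in Lemma 2.2 define a surjection
$$\det:A_+\to(\mathbb F_p^\times/\pm1)^J.$$
By Lemmas 2.1 and 2.2, the set of isomorphism classes is
$$\ker(\det)\backslash A_+A_-/A_-\;\cong\;\operatorname{coker}\bigl(\det:\operatorname{Aut}V\to(\mathbb F_p^\times/\pm1)^J\bigr),$$
where $\operatorname{Aut}V=A_+\cap A_-$.

The $p$-group $1+\operatorname{rad}\operatorname{End}V$ maps trivially. The quotient of $\operatorname{Aut}V$ by this subgroup has one general linear factor for each isomorphism type of summand. Bands have no open vertices, so they contribute nothing. A string module stays indecomposable over every extension field, so a string of multiplicity $m$ contributes $GL_m(\mathbb F_p)$. Its determinant appears once for each $+$-open vertex. The cokernel is therefore $\Lambda\otimes(\mathbb F_p^\times/\pm1)$.

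Each class is represented by a diagonal $\phi$ whose entries differ from $1$ only at $+$-open vertices. Lift these entries to units of $\mathcal O$ and change basis in $S_-$. This makes $\phi$ the identity and multiplies some $-$ edges of strings by units. Thus $C$ is a sum of the stated form.

For $p\le3$, both the class group and $\mathbb F_p^\times/\pm1$ are trivial. ∎

In particular, twisted strings and bands are indecomposable. The same proof works over $\mathbb Z_p$, where there are no twists and no Moore complexes.

## 3. Realization

Let $E=S^{\infty\lambda}=\tilde EG$. Its standard cell structure has skeleta $E^{(i)}$ and reduced chain complex
$$\mathbf 1\xleftarrow{\varepsilon}F\xleftarrow{y}F\xleftarrow{N}F\xleftarrow{y}\cdots .$$
Recall that $\pi_*^G(E\wedge H\underline{\mathbb Z})=\mathbb F_p[b]$, where $b$ is $x$ divided by the Euler class of $\lambda$.

**Lemma 3.1.** *Let $M\in\mathcal K$ be indecomposable and not a shift of any $U_k$. For large $m$, the object $S^{m\lambda}\wedge M$ is a Moore complex, a band, or a twisted string in which no edge starts at a fixed vertex.*

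*Proof.* The finitely generated graded $\mathbb F_p[b]$-module $\pi^G_*(E\wedge M)$ is a sum of cyclic modules. So $E\wedge M$ is a sum of shifts of $E\wedge H\underline{\mathbb Z}$ and of cofibers of powers $b^k$. The cofiber of $b^k$ is $E\wedge U_k\simeq U_k$, since $U_k$ is nonequivariantly contractible.

The dual of $U_k$ is also nonequivariantly contractible. So there are no nonzero maps from shifts of $U_k$ to $EG_+\wedge M$. A summand $\Sigma^nU_k$ of $E\wedge M$ would therefore lift to a summand of $M$. It follows that $\pi_*^G(E\wedge M)$ is free.

For large $m$, a basis lifts to a map
$$g:\bigoplus_i\Sigma^{n_i}\mathbf 1\to C=S^{m\lambda}\wedge M .$$
Its cone $Q$ satisfies $Q\simeq EG_+\wedge Q$. By compactness, $Q$ is a retract of a bounded complex of projectives. The functor $\Psi(L)=L^G/NL$ kills projectives, so $\Psi g$ is a quasi-isomorphism.

The object $C$ is indecomposable. Suppose it is a twisted string. Then $\Psi C$ has zero differential and has the fixed vertices as a basis. Hence each fixed vertex has a nonzero coefficient in some cycle of $C^G$. In $C^G$ the $-$ edges vanish, while the $+$ edges are disjoint and injective. So no edge starts at a fixed vertex. ∎

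Since $[G_+,G_+]^G=\mathbb ZG$ and idempotents split, finitely generated projective modules $P$ lift to compact spectra $S_P$, functorially in the homotopy category, with $S_F=G_+$. This realizes all Moore complexes. Put $S_{\mathbf 1}=S^0$.

**Lemma 3.2.** *Let $C$ be a band, or a twisted string in which no edge starts at a fixed vertex. Then $C\simeq H\underline{\mathbb Z}\wedge X$ for a compact $X$, which is finite if all projectives in $C$ are free.*

*Proof.* A *model* is an integer suspension of $E$, $E/E^{(0)}$ or $E/E^{(1)}$. For a band, take a wedge of $m$ copies. The lowest boundary maps of these models are $\varepsilon$, $y$ and $N$ respectively. Since $G$ is abelian, each $c\in\mathbb ZG$ acts on the skeleta of a model by a stable $G$-map that induces multiplication by $c$ on chains.

Factor each edge $\eta:v\to w$ as $\omega_\eta\delta_\eta\alpha_\eta$, with $\delta_\eta\in\{\varepsilon,y,N\}$. Here $\omega_\eta$ is the identity unless $w$ carries some $P_I$. In that case $\omega_\eta:F\to P_I$ sends $1$ to an element of augmentation $1$. If $v$ is not a source, then $\alpha_\eta$ is multiplication by some $c_\eta\in\mathbb ZG$. This holds because $\Theta$ starts at a source and each $P_I$ lies at an end.

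We construct the following by induction on $n$, starting from a point for $n\ll0$:

* a spectrum $X_n$ realizing the truncation $C_{\le n}$;
* for each edge $\eta$ ending in degree $n$, a model $E_\eta$ whose $(n+1)$-cells have attaching map $\partial_\eta$ and cellular boundary $\delta_\eta$;
* a map $f_\eta:E_\eta^{(n)}\to X_n$ such that $f_\eta\partial_\eta$ induces $\omega_\eta\delta_\eta$.

For each vertex $v$ of degree $n+1$, carrying the module $C_v$, attach $\Sigma^{n+1}S_{C_v}$ as follows.

1. If $v$ is a source, attach it along $\sum_\eta f_\eta\partial_\eta\alpha_\eta$, summed over its outgoing edges.
2. If $v$ has no outgoing edge, attach it trivially. For each incoming edge $\eta'$, take the model with bottom cell in degree $n+1$ and lowest boundary $\delta_{\eta'}$. Let $f_{\eta'}$ realize $\omega_{\eta'}$.
3. If $v$ has an outgoing edge $\eta$ and an incoming edge $\eta'$, attach it along $f_\eta c_\eta\partial_\eta$. Then $f_\eta c_\eta$ extends over the mapping cone to a map $f_{\eta'}:E_\eta^{(n+1)}\to X_{n+1}$ that identifies the top cells with $v$. Put $E_{\eta'}=E_\eta$. Signs alternate both in the model and in the diagram, so the next boundary map of the model is $\delta_{\eta'}$.

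A morphism $\Sigma^nL\to C_{\le n}$ in $\mathcal K$ is determined by its component $L\to C_n$. Hence these attaching maps induce $d_{n+1}$, and the new maps $f_{\eta'}$ have the required property. ∎

**Proof of Theorem 3.** For compact $X$,
$$\pi_*^G(E\wedge H\underline{\mathbb Z}\wedge X)\cong\mathbb F_p[b]\otimes H_*(\Phi^GX;\mathbb F_p).$$
This has no $b$-torsion, so no shift of $U_k$ is a summand. Conversely, apply Lemmas 3.1 and 3.2 to each indecomposable summand of $C$, and desuspend.

For finiteness, note that invariants (2) and (3) can be read after inverting $p$, because the prime $y$ is principal. After inverting $p$, smashing with $S^\lambda$ is a shift. So if these invariants are trivial for $C$, they are trivial for $S^{m\lambda}\wedge C$, and no $P_I$ or Moore complex is needed. If $\mathcal O$ has class number one, all finitely generated projective $\mathbb ZG$-modules are free. ∎

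**Proof of Theorem 4.** The module $H\underline{\mathbb F}_p\wedge X$ is the mod $p$ reduction of $H\underline{\mathbb Z}\wedge X$. Decompose the latter by Theorem 2.

Modulo $p$, Moore complexes are contractible and $P_I\subseteq F$ is an isomorphism. The edges that survive are exactly those allowed in a short diagram, since $\mathbb F_pG=\mathbb F_p[y]/y^p$. Deleting the other edges leaves short bands and short paths. On a path, units and the matrix $\Theta$ can be removed by a change of basis.

A resulting path with two fixed ends must be an entire original string. By Theorem 3, it is not a shift of $U_k$. Conversely, Theorem 3 realizes every listed piece by a finite spectrum. For cohomology, apply the result to the Spanier–Whitehead dual $DX$. ∎

## 4. Proof of Theorem 1

For $C\in\mathcal K$, put $\mathbb H(C)^{m,q}=\operatorname{Hom}_{\mathcal K}(\mathbf 1,S^{m,q}\wedge C)$. Then $\tilde H^{*,*}(X)=\mathbb H(H\underline{\mathbb Z}\wedge DX)$. By Theorems 2 and 3, it suffices to treat the three kinds of complex in Lemma 3.1.

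Call a sign **visible** if it is $+$ or if $p=2$. The visible signs are the values of $(-1)^q$ in the allowed weights.

### 4.1 Complexes of projectives

Let $C$ be a complex of projectives. Then $x$ acts invertibly on $\mathbb H(C)$, and
$$\mathbb H(C)^{m,q}=H_{-m}(C\otimes_{\mathbb ZG}\mathbb Z^s),$$
where $t$ acts on $\mathbb Z^s=\mathbb Z$ by $s=(-1)^q$.

Moore complexes therefore give sums of shifts of $\mathbb L/\ell^a$. For odd $p$, the Moore complex of $\mathcal O/I$ gives zero, so replacing $P_I$ by $F$ in any twisted string does not change $\mathbb H$. For $p=2$ there are no twists. We may thus assume that no $P_I$ occurs.

Now let $C$ be a string or band without fixed vertices, and write $d=Nd_++yd_-$. Consider the exact sequences
$$0\to\mathcal O\xrightarrow{y}F\to\mathbf 1\to0,\qquad 0\to\mathbf 1\xrightarrow{\nu}F\to\mathcal O\to0 .$$
After tensoring with $C$, their connecting homomorphisms are given on cycles by $d_-$ and $\varepsilon d_+$ respectively. Up to sign and powers of $x$, the Euler class $\rho$ acts by one of these maps if $p=2$, and by their composite if $p$ is odd. This gives the following description.

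* Let $s$ be visible, and let $w$ be a vertex at which no $s$-edge starts. Then $w$ contributes $(\mathbb Z/p^a)[x^{\pm1}]g_{w,s}$. Here $a$ is the exponent of the $s$-edge ending at $w$, or $\infty$ if there is none.
* We have $\rho g_{w,s}=0$ unless a directed path of $e$ edges leads from $w$ to some $w'$, with first edge of exponent $1$ when $e=2$. In that case $\rho g_{w,s}$ is a unit multiple of $p^{a'-1}g_{w',s'}$, where the last edge has sign $s'$ and exponent $a'$.

In a band, everything is repeated $m$ times. The matrix $\Theta$ has no effect, because it is invertible and starts at a source, which carries no generator.

Each generator has at most one successor and at most one predecessor. A generator of infinite order has no predecessor. After rescaling the torsion generators, $\mathbb H(C)$ is therefore a sum of shifted chains.

### 4.2 Tails

It remains to treat a string with a fixed vertex in which no edge starts at a fixed vertex. Such a string has $\Lambda=0$, so by Theorem 2 we may take it untwisted.

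The **tail** at a fixed vertex $v_0$ is the longest directed path $v_h\to\dots\to v_0$ whose edges all have exponent $1$. Its segment $v_i\to\dots\to v_0$ is a shift of the chain complex of $E^{(i)}$, and we denote it by $E^{(i)}$. Let $\iota_i:\Sigma^nF\to E^{(i)}$ be the attaching map of the next cell of $E$, where $n=\deg v_i$.

The module $\mathbb H(E^{(i)})$ is cyclic on a generator $\sigma$. It is $\mathbb E\sigma$ if both $p$ and $i$ are odd, and $\mathbb M\sigma$ otherwise. Write $\mathbb H(\Sigma^nF)=\bigoplus_s\mathbb Lu_s$, summed over visible signs. With suitable generators,
$$\iota_i(x^ku_s)=\begin{cases}\theta_k\sigma& s=(-1)^i,\\ \mu_k\sigma& s\ne(-1)^i.\end{cases}\tag{$*$}$$

To verify these claims, suppose first that $E^{(i)}$ is a representation sphere. Then $\iota_i$ induces the transfer, whose image is spanned by the $\theta_k\sigma$ and, when $p=2$, the $\mu_k\sigma$.

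Otherwise $p$ and $i$ are odd. Then $\iota_{i-1}$ is injective on $\mathbb H$, so $\mathbb H(E^{(i)})=\mathbb E\sigma$. The inclusion $E^{(i-1)}\to E^{(i+1)}$ is multiplication by $\rho$, which kills $\mu_k$. By exactness, $\iota_i$ maps onto the groups generated by the $\mu_k\sigma$. This proves $(*)$.

Two cases are now immediate.

* If a tail is the whole string, then $\mathbb H(C)$ is a shift of $\mathbb M$ or $\mathbb E$.
* If two tails meet, they meet at a common source, and their lengths $h,h'$ have opposite parity. Then $C$ is the cone of $\Sigma^nF\to E^{(h-1)}\oplus E^{(h'-1)}$. By $(*)$ this map is injective on $\mathbb H$, and its cokernel is a shift of some $\mathbb B_j$.

### 4.3 Caps

In the remaining cases the tails are disjoint, and the top vertex $v_h$ of each tail has another edge, of sign $s=(-1)^h$. We remove the tails, dealing with those of kind I first.

**Kind I: the edge ends at $v_h$.** By maximality its exponent is $a+1\ge2$. Its map is $\iota_h$ composed with an $s$-edge of exponent $a$. Replace the tail by a single free vertex $w$, and lower the exponent to $a$. The original complex is the homotopy pushout of $w:\Sigma^nF\to(\text{new complex})$ and $\iota_h:\Sigma^nF\to E^{(h)}$.

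**Kind II: the edge is $v_h\to w$, of exponent $a$.** Delete the tail. The original complex is the cone of the map $\Sigma^nF\to(\text{new complex})\oplus E^{(h-1)}$ whose components are this edge and $\iota_{h-1}$.

What remains is a nonempty string $C'$ without fixed vertices. There is a triangle
$$\bigoplus_{\text{tails}}\Sigma^{n}F\longrightarrow C'\oplus\bigoplus_{\text{tails}}E^{(i)}\longrightarrow C,$$
where $n$ and $i$ depend on the tail. For the visible signs, the first map acts as follows, up to signs and a power of $x$ on the first component.

| kind | image of $x^ku_s$ | image of $x^ku_{-s}$ |
|---|---|---|
| I | $(x^kg_{w,s},\ \theta_k\sigma)$ | $(x^kg_{w,-s},\ \mu_k\sigma)$ |
| II | $(p^ax^kg_{w,s},\ \mu_k\sigma)$ | $(0,\ \theta_k\sigma)$ |

These images are linearly independent modulo torsion. The entries $\theta_k\sigma$ have infinite order and lie in separate summands for separate tails. The other images involve distinct generators $g$ of infinite order: if both tails use the same vertex $w$, they use opposite signs. Since the source is torsion-free, the first map is injective on $\mathbb H$. Hence $\mathbb H(C)$ is its cokernel.

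For kind I, the vertex $w$ has no outgoing edge. If $-s$ is visible, then $\mathbb Lg_{w,-s}$ is a direct summand of $\mathbb H(C')$, and the corresponding relation eliminates it. If $s$ is visible, the other relation puts a right cap on the chain ending at $g_{w,s}$. If $s$ is not visible, a summand $\mathbb E\sigma$ remains.

For kind II, we always have $\theta_k\sigma=0$. This comes either from the relation for $-s$ or from $\mathbb H(E^{(h-1)})=\mathbb E\sigma$. If $s$ is visible, we obtain a left cap on the chain starting at $g_{w,s}$. Otherwise we obtain a summand $\mathbb E\sigma$. This proves the decomposition.

### 4.4 Every module occurs

Take a directed path whose visible edges have exponents $a_1,\dots,a_r$, omitting the first edge if $a_1=\infty$. For odd $p$, separate these edges by $-$ edges of exponent $1$. By §4.1, this gives $\mathbb N(a_1,\dots,a_r)$ as a summand.

Reversing the two operations of §4.3 adds caps. The tail lengths are arbitrary subject to parity, so every value of $j-j'$ occurs. Up to a shift, only this difference matters. Likewise, two meeting tails give every $\mathbb B_j$. Single tails give $\mathbb M$ and $\mathbb E$, and $F\xrightarrow{\ell^a}F$ gives $\mathbb L/\ell^a$ as a summand.

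Each of these complexes is realized by a finite spectrum. A suitable suspension of its dual is a finite $G$-CW complex with the required cohomology. ∎

## 5. Proof of Theorem 5

Let $\psi$ be the forgetful map, and let $\omega$ generate $H^n(M;\mathbb Z)=\mathbb Z/2$. For every fixed point $z$ we have $\psi[z]=\omega$. If $z$ lies in a component of codimension $k$, then $2[z]=\operatorname{tr}\omega$. The forgetful exact sequence
$$H^{n,k+1}(M)\xrightarrow{\psi}H^n(M;\mathbb Z)\xrightarrow{\operatorname{tr}}H^{n,k}(M)$$
shows that $[z]$ has order $2$ if $\omega$ lifts to weight $k+1$, and order $4$ otherwise. In particular, the order does not depend on the choice of such a $z$.

If a fixed component has codimension $k+1$, the class of one of its points lifts $\omega$. So the order is $2$.

Next suppose that $Y$ has codimension $k$ and $w_1(M)|_Y\ne0$. The groups $H^{n,k}(M,M\setminus z)\cong\mathbb Z$, for $z\in Y$, form a local system. The map $\psi$ identifies it with the orientation system of $M$ restricted to $Y$. Transport around an orientation-reversing loop gives $[z]=-[z]$. Again the order is $2$.

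Now assume that neither case occurs. The manifold $(M\setminus M^G)/G$ has no compact component, so $H^{n,k+1}(M\setminus M^G)=0$. Hence the groups $H^{n,k+1}(M,M\setminus Y)$, over all fixed components $Y$, together surject onto $H^{n,k+1}(M)$. It suffices to show that each maps to zero in $H^n(M;\mathbb Z)$.

*Codimension $k$.* Since $w_1(M)|_Y=0$, duality gives $H^n(M,M\setminus Y;\mathbb Z)=\mathbb Z$. The involution acts on this group by $(-1)^k$. It acts by $(-1)^{k+1}$ on classes that come from weight $k+1$. So $\psi=0$.

*Codimension $j\ge k+2$.* Use the local-to-global spectral sequence
$$H^a(Y;\mathcal H^b)\Rightarrow H^{a+b,k+1}(M,M\setminus Y).$$
By local linearity, $\mathcal H^b$ is locally constant with stalk $\mathbb M^{b-j,\,k+1-j}$. The weight is negative, so this stalk vanishes for $b>j$. Since $\dim Y=n-j$, the only term of total degree $n$ is $H^{n-j}(Y;\mathcal H^j)$. The same holds for singular cohomology.

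On stalks, $\psi:\mathbb M^{0,k+1-j}\to\mathbb Z$ has image in $2\mathbb Z$, since $\psi(\theta_i)=2$ and $\psi(\mu_i)=0$. So the image in $H^n(M;\mathbb Z)=\mathbb Z/2$ is zero. ∎

## 6. Proof of Theorem 6

Over $\mathbb Z_p$ the Krull–Schmidt theorem holds. So a complex of total rank $r$ has at most $2^r$ direct summands up to homotopy equivalence.

**The case $p^2\nmid|K|$.** Each complex is a summand of the induction of its restriction to a Sylow subgroup. Restriction is therefore at most $2^{O(n)}$-to-one on the complexes being counted. The trivial Sylow subgroup is handled by Smith normal form, so assume $K=G$.

A sum of strings and bands is a minimal complex. It therefore has at most $n$ vertices, counted with multiplicity, all in degrees $0,\dots,n$. Multiplication by $p$ on $C^G$ and on $C/C^G$ factors through $C$. Hence the torsion in their homology is killed by $p^{n+1}$, and all exponents are $O(n)$. There are $n^{O(n)}$ choices of diagrams and $p^{O(n)}$ choices of polynomials. This gives the upper bound.

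**The case $p^2\mid|K|$.** Let $Q$ be a group of order $p^2$, and let $R=\mathbb Z_pQ$, with maximal ideal $\mathfrak m$. The factorization of $T^{p^i}-1$ into cyclotomic polynomials shows that $\mathfrak m^j/\mathfrak m^{j+1}$ has dimension $3$. Here $j=1$ for $C_p\times C_p$, and $j=2$ for $C_{p^2}$. Choose a basis $r_1,r_2,r_3$.

For $A,B\in M_n(\mathbb F_p)$, put
$$T_{A,B}=R^n\big/\bigl(\mathfrak m^{j+1}R^n+(r_1+r_2A+r_3B)R^n\bigr).$$
An isomorphism $T_{A,B}\cong T_{A',B'}$ lifts to $GL_n(R)$. Its reduction carries the subspace $\{(v,Av,Bv)\}$ to $\{(v,A'v,B'v)\}$, and hence conjugates $(A,B)$ to $(A',B')$. Conversely, similar pairs give isomorphic modules.

So the minimal free presentations of these modules are homotopy equivalent exactly when the pairs are similar. The same holds over any $p$-group of order at least $p^2$, by inflating from a quotient $Q$.

There are at least $p^{n^2}$ similarity classes of pairs. The presentations have rank $O(n)$, and the torsion in their homology is killed by $p^3$. For general $K$, choose a subgroup $Q$ of order $p^2$. Each complex is a summand of the restriction of its induction to $K$, so induction is at most $2^{O(n)}$-to-one. This gives the lower bound. ∎
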